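\documentclass{amsart}

\usepackage{parskip}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Area}{Area}

\title[Exact Lagrangians from plane curves]{Exact Lagrangians in overtwisted symplectisations from plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dimitroglou Rizell's theorem that the symplectisation of an overtwisted contact three-manifold contains exact Lagrangian tori and Klein bottles, including its statements on Lagrangian isotopy and the Maslov class. The tori come from plane curves of signed area zero, whose crossings are removed by one contactomorphism. The Klein bottle comes from two explicit M\"obius bands, which are separated in the same way.
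\end{abstract}

\maketitle

\section{Introduction}

Lagrangian embeddings into the standard symplectic vector space are severely constrained. Gromov \cite{Gromov} proved that a closed one is never exact, and by Shevchishin \cite{Shevchishin} and Nemirovski \cite{Nemirovski} the Klein bottle has no Lagrangian embedding into $\C^2$ at all. Both constraints disappear in the symplectisation of an overtwisted contact three-manifold. The purpose of this note is to derive this from one elementary property of Legendrian knots with overtwisted complement.

\subsection{The result: Existence of closed exact Lagrangians}

Muller \cite{Muller} found a closed exact Lagrangian in a six-dimensional symplectisation, and Murphy \cite{Murphy} obtained many more in dimensions six and above from an h-principle. The four-dimensional case, asked about by Cant \cite{Cant}, was settled by Dimitroglou Rizell \cite{DR}, who later built on it to produce knotted examples \cite{DR2}. We reprove his theorem here.

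Let $\Lambda\subset(Y^3,\alpha)$ be a Legendrian knot and let $\phi^z$ denote the Reeb flow. A curve $\gamma$ in the $(\tau,z)$-plane determines a Lagrangian
\[
L_{\Lambda,\gamma}=\{(\tau,\phi^z(x)) : (\tau,z)\in\gamma,\ x\in\Lambda\}
\]
in the symplectisation $S(Y,\alpha)$. We let $\epsilon S^1$ stand for any embedded closed curve in $\R\times[-\epsilon,\epsilon]$ that meets $\{\tau>0\}$; this includes the curves used in \cite{DR}. For small $\epsilon$ the torus $L_{\Lambda,\epsilon S^1}$ is embedded, but it is not exact.

\begin{thm}[{\cite[Theorem 1.1]{DR}}]
\label{thm:main}
The symplectisation of every overtwisted contact three-manifold $(Y,\alpha)$ contains an embedded exact Lagrangian torus and an embedded exact Lagrangian Klein bottle.

Moreover, let $\Lambda\subset Y$ be a Legendrian knot whose complement is overtwisted, and let $\epsilon>0$ be small enough.
\begin{enumerate}
\item A Lagrangian isotopy supported in $\{\tau\ge0\}$ takes $L_{\Lambda,\epsilon S^1}$ to an exact Lagrangian torus.
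\item If $c_1(\ker\alpha)=0$ and $\Lambda$ is null-homologous with $\rot(\Lambda)=0$, then some embedded exact Lagrangian torus with vanishing Maslov class agrees with $L_{\Lambda,\epsilon S^1}$ in $\{\tau\le0\}$.
\end{enumerate}
\end{thm}

\subsection{Main trick used in the proof}

The torus $L_{\Lambda,\gamma}$ is exact precisely when $\gamma$ encloses signed area zero. Such a curve has to cross itself, and each crossing gives a circle of double points. Now $L_{\Lambda,\gamma}$ lies over the thin annulus $A$ swept out by $\Lambda$ under the Reeb flow. When the complement of $\Lambda$ is overtwisted, there is a contactomorphism $\psi$ that fixes the two outer parts of $A$ and satisfies
\[
\psi(A)\cap\Lambda=\emptyset .
\]
At a crossing we let one strand run along $\R\times\Lambda$, and we send the other across $\psi(A)$ instead of $A$. This removes the double points. It does not affect exactness, because the lift of $\psi$ preserves $e^\tau\alpha$. A finger move on $\gamma$ then proves (1), and a figure-eight curve proves (2).

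The proof in \cite{DR} works instead with a positive loop of Legendrians. The loop is made into the Reeb flow of a second contact form, for which two knots are joined by no chords, and the action is corrected along this flow after trace cobordisms have been inserted and the neck has been stretched. A further loop corrects the Maslov class. None of these steps is needed below.

We keep three ingredients of \cite{DR}. The first is the construction $L_{\Lambda,\gamma}$, which goes back to Mohnke \cite{Mohnke}. The second is the classical fact that knots with overtwisted complement destabilise \cite{Dymara,EF,MNPS}; we include a direct proof that needs neither convex surfaces nor connected sums. The third is the observation of Colin--Ferrand--Pushkar \cite{CFP} that a stabilised front can be drawn with positive slope. A related displacement property of loose Legendrians in higher-dimensional jet spaces appears in \cite{DRS}.

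For the Klein bottle the construction of \cite{DR} has to be replaced and not just shortened; see Remark \ref{rmk:rot}.

\section{Prerequisites}

\subsection{Contact manifolds and symplectisations}

Throughout, $Y$ is a connected three-manifold, not necessarily compact, with contact structure $\xi=\ker\alpha$. Its {\bf symplectisation} is $S(Y,\alpha)=(\R_\tau\times Y,d(e^\tau\alpha))$, and a Lagrangian is {\bf exact} if $e^\tau\alpha$ restricts to an exact form on it. A contactomorphism with $\psi^*\alpha=e^g\alpha$ has the {\bf lift}
\[
\Psi(\tau,y)=(\tau-g(y),\psi(y)),
\]
which preserves $e^\tau\alpha$. By the same formula, the pair $(\R\times Y,e^\tau\alpha)$ is unchanged up to diffeomorphism when $\alpha$ is multiplied by a positive function.

We write $S^1=\R/2\pi\Z$. The jet spaces $J^1\R$ and $J^1S^1$ carry the form $dz-p\,dq$. The {\bf front} of a Legendrian curve is its projection to the $(q,z)$-coordinates, and $p$ is the slope of the front. A contact manifold is {\bf overtwisted} if it contains a copy of a neighbourhood of the disc
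\[
D=\{r\le\pi,\ z=0\}\subset\bigl(\R^3,\ker(\cos r\,dz+r\sin r\,d\theta)\bigr).
\]
(The model disc of \cite{DR} has radius $2\pi$ and contains this one.)

We use the following textbook facts.
\begin{itemize}
\item A Legendrian knot has a neighbourhood in which $\alpha=dz-p\,dq$ and the knot is the zero section of $J^1S^1$. A transverse knot has a neighbourhood $S^1\times D^2$ in which $\xi=\ker(d\theta+r^2d\varphi)$. See \cite[Theorem 6.2.2 and Section 2.5]{Geiges}.
\item An isotopy of Legendrian knots inside an open set $U$ extends to a contact isotopy with compact support in $U$. See \cite[Section 2.6]{Geiges}.
\item A {\bf stabilisation} of an oriented Legendrian knot adds a small zig-zag to its front in a Darboux chart. Its {\bf sign} records whether the zig-zag is traversed downwards or upwards. The zig-zag can be slid to any other place on the knot by a Legendrian isotopy in a small neighbourhood of the knot. See \cite[Section 2.7]{Etnyre}.
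\end{itemize}

\subsection{Legendrians in complements of overtwisted discs}

The next lemma is well known; compare \cite[Theorem 2.1]{MNPS}. We prove it by threading the knot once through the overtwisted disc and then winding it around the axis.

\begin{lma}
\label{lma:destab}
Let $\Lambda$ be an oriented Legendrian knot, and let $V$ be a connected open set that meets $\Lambda$ and for which $V\setminus\Lambda$ is overtwisted. Fix $k\ge1$ and a sign. Then there is a Legendrian knot $\Lambda'$, equal to $\Lambda$ outside a compact subset of $V$, such that a Legendrian isotopy supported in $V$ takes $\Lambda$ to $\Lambda'$ with $k$ stabilisations of that sign added.
\end{lma}

\begin{proof}
Fix an overtwisted disc $D\subset V\setminus\Lambda$.

\emph{Step 1 (Pierce the disc once):} Near $\partial D$ put $p=-r\tan r$. There $\xi=\ker(dz-p\,d\theta)$ and $D=\{z=0,\ p\ge0\}$. Consider a short segment $\eta=\{\theta=z=0,\ -b\le p\le0\}\subset V$.

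Compactly supported contact isotopies of the connected manifold $V\setminus D$ act transitively on the oriented lines in $\xi$, as one sees by cutting off translations and rotations in Darboux charts. So we may assume that $\Lambda$ passes through the endpoint $p=-b$ of $\eta$, and that $d\theta|_\Lambda$ is non-zero there, with whichever sign we like. After a small perturbation $\Lambda$ meets $\eta$ nowhere else.

In a thin box around $\eta$ the knot is then the one-jet of a function $z=f(\theta)$ with $f(0)=0$ and $f'<0$. Flatten $f$ very close to $0$ and add a tiny wiggle, keeping the one-jet in the box, so that the graph meets $\{z=0\}$ in exactly three transverse points: down, up, down. Linear interpolation realises this change by a Legendrian isotopy. Only the middle point has $p\ge0$. Hence $\Lambda$ now meets $D$ exactly once, transversely, at a point with $0<r<\pi$, and in the direction of our choice.

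\emph{Step 2 (Wind around the axis):} On $\{0<r<\pi\}$ we have
\[
\xi=\ker(d\theta-m\,dz),\qquad m=-\frac{\cot r}{r},
\]
and $r\mapsto m$ is a diffeomorphism from $(0,\pi)$ onto all of $\R$. Thus \emph{every} function $\theta=h(z)$, however steep, defines an embedded Legendrian arc $m=h'(z)$ in this region. For small $\ell>0$ the slab $\{r\le\pi,\ |z|\le2\ell\}$ lies in $V$ and meets $\Lambda$ in a single arc of this kind. By a linear interpolation that is fixed near the ends, we can arrange that $h(z)=-z/\rho^2$ for $|z|\le\ell$, with $\rho>0$ as small as we please.

\emph{Step 3 (Read off the zig-zags):} On $\{r<\pi/2\}$ put $x+iy=\sqrt{r\tan r}\,e^{i\theta}$. Then $\xi$ is the kernel of $d(z+xy)-2y\,dx$, and in $\{|z|<\ell\}$ the knot is the helix $x+iy=\rho e^{i\theta}$, $z=-\rho^2\theta$. Its front is
\[
(x,\ z+xy)=\bigl(\rho\cos\theta,\ \rho^2(\sin\theta\cos\theta-\theta)\bigr).
\]
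The height is strictly monotone, and there is a cusp at every $\theta\in\pi\Z$. So this front is a column of zig-zags. They all have the same sign, which is determined by the direction chosen in Step 1.

Erasing $k$ zig-zags from the infinite helix with $\rho=1$ exhibits it as a $k$-fold stabilisation, by a modification inside some compact subset of $\R^3$. The contact dilation $(x,y,z)\mapsto(\rho x,\rho y,\rho^2z)$ takes that helix to ours, and for small $\rho$ it takes the compact subset into $\{|z|<\ell\}$. This gives $\Lambda'$.
\end{proof}

Overtwistedness enters the proof of Theorem \ref{thm:main} only through the following consequence.

\begin{prp}
\label{prp:displace}
Let $c\ge0$ and $\delta>0$. Suppose that a neighbourhood of
\[
Q=\{-\delta\le p\le c+\delta,\ |z|\le\delta\}\subset J^1S^1
\]
is contact embedded in $Y$, and let $\Lambda\subset Q$ be the zero section. Let $Z\subset Y$ be a closed set such that $Z\cap Q\subset\{p\le c\}$ and such that $Y\setminus(Z\cup Q)$ is connected and overtwisted. Then there is a compactly supported contact isotopy $\psi_t$ of $Y$, equal to the identity near $Z\setminus\Int Q$, for which
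\[
\psi_1(Z)\cap\Lambda=\emptyset.
\]
\end{prp}

\begin{proof}
It suffices to move $\Lambda$ off $Z$ by a Legendrian isotopy inside the open set $U=(Y\setminus Z)\cup\Int Q$. Indeed, we can then extend it to a contact isotopy supported in $U$ and take the inverse.

First move $\Lambda$ linearly to a one-jet $j^1f\subset\Int Q$ with $f'(0)>c$. Choose closed intervals $I'\subset\Int I$ in $S^1\setminus\{0\}$ with $\{f'\le c\}\subset\Int I'$, and put $Q_I=Q\cap\{q\in I\}$. Note that $j^1f$ meets $Z$ only over $I'$.

\emph{Step 1 (A stabilisation misses $Z$):} Pick slopes with $\max f'<s_1<s_2<c+\delta$. Cut $I'$ into $k$ equal pieces. Over each piece, replace the graph of $f$ by a tooth with the same endpoints: an edge of slope $s_1$ running to the right, followed by an edge of slope $s_2$ running back to the left. Round the corners, turning each reversal into a cusp. The new front has no double points, since $z-sq$ strictly decreases along it over $I$, where $s=(s_1+s_2)/2$. The teeth have size $O(1/k)$, so for large $k$ the change takes place in $\Int Q_I$. All slopes now exceed $c$, so the new knot misses $Z$.

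Shrink each leftward edge towards its lower end, keeping the rightward edges straight. This preserves the monotonicity of $z-sq$ and keeps all slopes in $(-\delta,s_2]$. It leaves $k$ small descending zig-zags on a polygon inscribed in the graph of $f$. Hence, up to a Legendrian isotopy in $\Int Q_I$, the teeth are $k$ stabilisations of $j^1f$, all of the same sign.

\emph{Step 2 (Take the zig-zags from the overtwisted disc):} Let $V$ be the component of $Y\setminus(Z\cup Q_I)$ that contains $Y\setminus(Z\cup Q)$. It contains the point of $j^1f$ over $q=0$, because from there one can leave $Q$ by increasing $p$. By Lemma \ref{lma:destab}, an isotopy supported in $V$ takes $j^1f$ to a knot $\Lambda'$ with $k$ stabilisations of the above sign added. Here $\Lambda'$ agrees with $j^1f$ in $Q_I$ and misses $Z$ outside $Q_I$. Slide the zig-zags along $\Lambda'$ into $Q_I$ and turn them into the teeth of Step 1. The resulting knot misses $Z$, and every isotopy used stays inside $U$.
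\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Exact tori}
\label{sec:torus}

Let $\Lambda$ be a Legendrian knot with overtwisted complement. Such knots exist in every overtwisted $Y$; take one in a Darboux ball away from an overtwisted disc. Choose $\delta>0$ so small that $\alpha=dz-p\,dq$ near a neighbourhood $\{|p|,|z|\le3\delta\}$ of $\Lambda$ whose complement is still overtwisted, and put
\[
A=\{p=0,\ |z|\le3\delta\}.
\]
All plane curves below lie in the strip $\R_\tau\times(-3\delta,3\delta)$, drawn with $\tau$ horizontal. We have $L_{\Lambda,\gamma}=\gamma\times S^1_q\subset\R\times A$, and $e^\tau\alpha$ restricts to $e^\tau dz$ on $\R\times A$. So a closed immersed curve $\gamma$ gives an immersed Lagrangian torus, which is exact if and only if
\[
\Area(\gamma):=\int_\gamma e^\tau dz
\]
vanishes. This is the signed area enclosed by $\gamma$ for the form $e^\tau d\tau\wedge dz$.

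Apply Proposition \ref{prp:displace} with $Z=A$ and $c=0$. Let $\Psi_t$ be the lift of $\psi_t$ and write $\Psi=\Psi_1$. Each $\Psi_t$ is the identity near the part $\{|z|\ge\delta\}$ of $\R\times A$, and
\begin{equation}
\label{eq:miss}
\Psi(\R\times A)\cap(\R\times\Lambda)=\emptyset.
\end{equation}
Since $\psi_1$ has compact support, $\Psi$ changes $\tau$ by at most some constant $C$.

\begin{lma}
\label{lma:detour}
Let $\gamma$ be a closed immersed curve made of two embedded arcs $\sigma$ and $\sigma'$ whose common endpoints lie in $\{|z|>\delta\}$. Suppose that $\gamma$ has no double points in $\{|z|\ge\delta\}$, and that for some $T$:
\begin{itemize}
\item $\sigma$ meets $\{|z|\le\delta\}$ only where $|\tau-T|\le1$;
\item $\sigma'$ meets the rectangle $W=\{|\tau-T|\le C+1,\ |z|\le\delta\}$ only where $z=0$.
\end{itemize}
Then
\[
\widetilde L_\gamma=\Psi(L_{\Lambda,\sigma})\cup L_{\Lambda,\sigma'}
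\]
is an embedded Lagrangian torus, which is exact if and only if $\Area(\gamma)=0$.
\end{lma}

\begin{proof}
The two embedded cylinders fit together smoothly, since $\Psi$ is the identity near their common boundary. As $\Psi$ preserves $e^\tau\alpha$, this form still pulls back to $e^\tau dz$ on $\gamma\times S^1$. It remains to check that the cylinders meet only along their boundary.

Suppose that $\Psi(x)=x'$ with $x\in L_{\Lambda,\sigma}$ and $x'\in L_{\Lambda,\sigma'}$. If one of the two points has $|z|\ge\delta$, then $\Psi$ fixes it, so $x=x'$ lies over a common endpoint of the arcs. Otherwise $|\tau(x)-T|\le1$, so $x'$ lies over $W$. Then $x'\in\R\times\Lambda$, which contradicts \eqref{eq:miss}.
\end{proof}

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\fill[gray!20] (1,-0.4) rectangle (3,0.4);
\node at (1.25,-0.2) {\scriptsize $W$};
\draw[thick,rounded corners=3pt] (1.6,0.8)--(0,0.8)--(0,0)--(3.6,0)--(3.6,0.8)--(2.4,0.8);
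\draw[very thick,blue,rounded corners=3pt] (1.6,0.8)--(1.8,0.8)--(1.8,-1.1)--(4.6,-1.1)--(4.6,-0.55)--(2.2,-0.55)--(2.2,0.8)--(2.4,0.8);
\node at (0.5,1.05) {$\sigma'$};
\node[blue] at (4.85,-0.8) {$\sigma$};
\begin{scope}[xshift=6.3cm]
\fill[gray!20] (1,-0.4) rectangle (3,0.4);
\node at (1.25,-0.2) {\scriptsize $W$};
\draw[thick,rounded corners=3pt] (1.6,0.8)--(0,0.8)--(0,0)--(3.6,0)--(3.6,-0.8)--(2.4,-0.8);
\draw[very thick,blue,rounded corners=3pt] (2.4,-0.8)--(2,-0.8)--(2,0.55)--(4.6,0.55)--(4.6,1.1)--(1.8,1.1)--(1.8,0.8)--(1.6,0.8);
\node at (0.5,1.05) {$\sigma'$};
\node[blue] at (4.85,0.8) {$\sigma$};
\end{scope}
\end{tikzpicture}
\caption{Left: the finger move. Right: the figure-eight. In both cases $\Psi$ is applied to the cylinder over the arc $\sigma$.}
\label{fig:curves}
\end{figure}

Now let $\epsilon<\delta$ and orient $\epsilon S^1$ counterclockwise. Pull a long finger out of a rightmost point of this curve. This is an isotopy of embedded curves supported in $\{\tau>0\}$, and so induces a Lagrangian isotopy supported there. For a large $T>C+1$ we can make it end at a curve $\gamma_0$ whose part in $\{\tau\ge T-C-1\}$ is a hairpin: two segments on $\{z=0\}$ and $\{z=2\delta\}$, joined by a U-turn to the right of $W$.

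Take $\sigma=[T-1,T+1]\times\{2\delta\}$ and let $\sigma'$ be the rest of $\gamma_0$. Then $\widetilde L_{\gamma_0}=L_{\Lambda,\gamma_0}$ and $\Area(\gamma_0)>0$. Push the middle of $\sigma$ straight down across $\{|z|\le\delta\}$, and let the tip of this finger expand inside the half-strip
\[
\{\tau>T-1,\ -3\delta<z<-\delta\};
\]
see Figure \ref{fig:curves}. Lemma \ref{lma:detour} applies to all the resulting curves $\gamma_s$. Hence $\widetilde L_{\gamma_s}$ is an isotopy of embedded Lagrangian tori, and it is supported in $\{\tau\ge T-C-1\}$. The area swept out by the finger is subtracted from $\Area(\gamma_0)$, and the half-strip has infinite area. So we can continue until $\Area(\gamma_s)=0$, and at that moment the torus is exact. This proves (1), and with it the existence of exact tori.

\subsection{An exact Klein bottle}
\label{sec:klein}

\emph{Step 1 (A solid torus):} Take a transverse knot with a standard neighbourhood $(\{r_0<R\},\ker(d\theta+r_0^2\,d\varphi_0))$ that is disjoint from an overtwisted disc. For an integer $n>R^{-2}$ put
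\[
\varphi=\varphi_0+n\theta,\qquad r^2=\frac{r_0^2}{1-(n-1)r_0^2}.
\]
After rescaling $\alpha$, which we are free to do, we have
\[
\alpha=(1-r^2)\,d\theta+r^2d\varphi\quad\text{near}\quad N=\{r\le1\}=\{r_0^2\le1/n\}.
\]
On $\{r^2>1/2\}$ we also use the circle-valued coordinates $q=\theta+\varphi$ and $z=\theta+2\varphi$, in which
\[
\alpha=(2r^2-1)(dz-p\,dq),\qquad p=\frac{3r^2-2}{2r^2-1}.
\]
Here $p$ increases with $r$, and $N$ is given by $p\le1$. The torus $\{p=0\}=\{r^2=2/3\}$ is foliated by the Legendrian knots $\Lambda_s=\{p=0,\ z=s\}$.

\emph{Step 2 (A M\"obius band):} The functions $P=e^\tau(1-r^2)$ and $w=e^{\tau/2}re^{i\varphi}$ satisfy $e^\tau=P+|w|^2$. They identify $\R\times N$ with
\[
\{(\theta,P,w) : P\ge0,\ (P,w)\ne(0,0)\}\subset T^*S^1\times\C,
\]
and $e^\tau\alpha$ with $P\,d\theta+|w|^2d\varphi$. This form vanishes on the embedded M\"obius band
\[
M=\{(\theta,\ u^2/2,\ ue^{-i\theta/2}) : \theta,u\in\R\}\subset T^*S^1\times\C,
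\]
whose part $\{u\ne0\}$ is precisely $\R\times\Lambda_0$. The core $\{u=0\}$ lies outside $\R\times N$, so we move it. Let $h$ be a compactly supported area-preserving diffeomorphism of $\C$ with $h(0)\ne0$, and put $F_0=(\mathrm{id}\times h)(M)$. On $F_0$ we have $P\ge0$, and $P=0$ forces $w=h(0)\ne0$. Thus $F_0$ is a Lagrangian in $\R\times N$ that consists of a compact M\"obius band and a cylindrical end $[\tau_0,\infty)\times\Lambda_0$. Multiplying $w$ by $i$ gives another such Lagrangian $F_\pi\subset\R\times N$, whose end lies over $\Lambda_\pi$.

\emph{Step 3 (Separate the bands and join their ends):} Apply Proposition \ref{prp:displace} to $\Lambda_0$ with $Z=N$, $c=1$ and a small $\delta<\pi$. The set $N\cup Q$ is a solid torus with a ridge, so its complement is connected, and it is overtwisted by construction. Let $\Psi$ be the lift of $\psi_1$. Since $\psi_1$ is the identity near $\Lambda_\pi$, the end of $\Psi(F_\pi)$ still lies over $\Lambda_\pi$. Since $\psi_1(N)\cap\Lambda_0=\emptyset$, the band $\Psi(F_\pi)$ misses $\R\times\Lambda_0$.

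Translate $F_0$ in the negative $\tau$-direction until its compact part lies below all of $\Psi(F_\pi)$. The two bands are now disjoint, and for large $\tau$ their union is the cylinder over $\Lambda_0\cup\Lambda_\pi$. Cut it at such a level, and close it up from above by
\[
\gamma\times S^1_q\subset\R\times\{p=0\},
\]
where $\gamma$ is a U-turn from $z=0$ to $z=\pi$ in the $(\tau,z)$-plane. This cylinder is Lagrangian, because $e^\tau\alpha$ restricts to $\frac13e^\tau dz$ on $\R\times\{p=0\}$.

We obtain an embedded Lagrangian Klein bottle $K$. The group $H_1(K;\R)\cong\R$ is generated by the boundary of either M\"obius band. That curve is a Legendrian knot in a level of $\tau$, so $e^\tau\alpha$ vanishes on it. Hence $K$ is exact.

\begin{rmk}
\label{rmk:rot}
The Klein bottle in the arXiv version of \cite{DR} relies on Lemma 2.9 of that paper, according to which the orientation of the boundary of an overtwisted disc can be reversed by a contact isotopy in any neighbourhood of the disc. This cannot hold as stated. The vector field $r\partial_r$ is a section of $\xi$ over the disc which has a single non-degenerate zero and is nowhere tangent to the boundary. So the boundary has rotation number $\pm1$. In a ball around the disc this number is invariant under Legendrian isotopy, and it changes sign with the orientation. The construction above shows that the theorem itself is unaffected.
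\end{rmk}

\subsection{An exact torus with vanishing Maslov class}

We return to the notation of Subsection \ref{sec:torus} and change the end of the hairpin of $\gamma_0$. After following $\{z=0\}$ through $W$, make the U-turn downwards and come back along $\{z=-2\delta\}$ as far as $\tau=T+1$. Then rejoin the upper strand at $(T-1,2\delta)$ along a rising arc $\sigma\subset\{|\tau-T|\le1\}$. The result is a figure-eight curve $\gamma$, which has turning number zero and satisfies the hypotheses of Lemma \ref{lma:detour}.

The right lobe is traversed clockwise, so by making it long we get $\Area(\gamma)<0$. Next enlarge the left lobe by pushing a piece of $\sigma$ into the half-strip $\{\tau>T-1,\ \delta<z<3\delta\}$, which has infinite area, until $\Area(\gamma)=0$; see Figure \ref{fig:curves}. By Lemma \ref{lma:detour} the torus $\widetilde L_\gamma$ is embedded and exact. It agrees with $L_{\Lambda,\epsilon S^1}$ in $\{\tau\le0\}$, since $T>C+1$.

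The Lagrangian immersions $\Psi_t(L_{\Lambda,\sigma})\cup L_{\Lambda,\sigma'}$ connect $L_{\Lambda,\gamma}$ to $\widetilde L_\gamma$, so we may compute the Maslov class on $L_{\Lambda,\gamma}=\gamma\times S^1_q$. As $c_1(\xi)=0$ we can trivialise $\xi$, and hence the tangent bundle $\langle\partial_\tau,R_\alpha\rangle\oplus\xi$ of the symplectisation, where $R_\alpha$ is the Reeb field. The tangent planes of the torus split accordingly as $\R\dot\gamma\oplus\R\partial_q$.

Along the factor $S^1_q$ the first summand is constant, so the Maslov index is $2\rot(\Lambda)=0$. This does not depend on the trivialisation, because $\Lambda$ is null-homologous. Along the factor $\gamma$ the second summand depends only on $z$, which ranges over an interval. So the Maslov index there is twice the turning number of $\gamma$, which is also zero. This proves (2) and completes the proof of Theorem \ref{thm:main}. \qed

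\end{document}
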